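\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\proof{{\medskip\noindent {\bf Proof. }}}
\def\longproof#1{{\medskip\noindent {\bf Proof #1. }}}
\def\qed{{\hfill $\square$ \bigskip}}
\def\sL{{\cal L}} \def\sM{{\cal M}} \def\sS{{\cal S}}
\def\bR{{\mathbb R}} \def\bE{{\mathbb E}} \def\bP{{\mathbb P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{H\"older estimates for integro-differential operators with a degenerate diffusion part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generator of a diffusion with jumps in $\bR^d$ whose coefficients are only measurable. The jump part is elliptic of order $\alpha<2$, and the diffusion matrix $a(x)$ may degenerate. In the plane we prove a H\"older estimate for every bounded nonnegative $a$, provided $\alpha$ is close to $2$. For $d\ge3$ and rotation invariant jumps, the same is true when $\tr a\ge(d-1)|a|$. The number $d-1$ is exact: if it is lowered by any amount, harmonic functions have no modulus of continuity, whatever the order of the jumps. We also show that the restriction on $\alpha$ cannot be removed.
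\end{abstract}

\section{Introduction}

A process that both diffuses and jumps has two possible sources of regularity. In many models the diffusion acts only in some directions, or only in part of the state space. In control problems those directions and regions are set by a feedback with no continuity at all. One would like to know whether the jumps can then supply the missing regularity.

This paper answers that question for operators of the form
\begin{eqnarray}\label{op}
\sL u(x)&=&\sum_{i,j=1}^d a_{ij}(x)\frac{\partial^2u(x)}{\partial x_i\partial x_j}+b(x)\cdot\nabla u(x)\nonumber\\
&+&\int_{\bR^d}[u(x+h)-u(x)-1_{(|h|\le1)}h\cdot\nabla u(x)]\,n(x,dh).
\end{eqnarray}
We look for an estimate
\[ |u(x)-u(y)|\le C\|u\|_\infty|x-y|^\gamma \]
for harmonic functions, with constants that do not depend on any smoothness of $a$, $b$ or $n$.

When $n=0$ and $a$ is uniformly elliptic, this is the theorem of Krylov and Safonov \cite{KS}. Foondun \cite{Fo} extended it to all jump kernels with $\sup_x\int(|h|^2\wedge1)\,n(x,dh)<\infty$; see also \cite{MP}, \cite{Mo} and \cite{new}. In these results the regularity comes from the diffusion. When $a=0$ it comes from the jumps, and estimates were obtained by Bass--Levin \cite{BL}, Bass--Kassmann \cite{BK}, Silvestre \cite{Si}, Caffarelli--Silvestre \cite{CS} and Schwab--Silvestre \cite{SS}. Operators with elliptic jumps and a degenerate diffusion were treated by Barles--Chasseigne--Imbert \cite{BCI} and Barles--Chasseigne--Ciomaga--Imbert \cite{BCCI}. Their method needs H\"older continuous coefficients, and we know of no earlier estimate for a general measurable degenerate $a$.

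The difficulty is one of scaling. In a ball of radius $r$ the diffusion is stronger than jumps of order $\alpha$ by a factor $r^{\alpha-2}$. The term of highest order is therefore the one with no ellipticity. Terms of higher order can destroy continuity, as the examples for variable order kernels in \cite{BBCK} and for supercritical drifts in \cite{SVZ} show. A further discontinuous example is given in \cite{SSn}.

We show that the outcome is decided by the effective rank $\tr a/|a|$, where $|a|$ is the largest eigenvalue. For jumps of order close to $2$, rotation invariant if $d\ge3$, the H\"older estimate holds for the class $\tr a\ge k|a|$ if and only if $k\ge d-1$. In the plane this condition is empty. There, the diffusion is arbitrary and the jump measures may be singular and non-symmetric. In higher dimensions the condition allows diffusion along a measurable field of hyperplanes, at a measurable speed that may vanish.

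The proof starts by doubling the variables, as in Ishii--Lions \cite{IL}; this is the analytic form of the coupling method \cite{LR}. The usual next step compares the jump terms at the two points. That step is not available here, because the two diffusions may have very different speeds. Instead we prove, by induction on the size of the jumps, that each of the two jump terms has a favorable sign by itself. The algebraic input is a coupling of two hyperplanes. It strengthens and extends to all dimensions the borderline coupling that Neel \cite{Ne} used for minimal surfaces in $\bR^3$. Our counterexamples are related to Safonov's homogeneous solutions \cite{Sa}. The three dimensional one borrows from Kapouleas \cite{Ka} the idea of removing an intersection of surfaces by inserting a Scherk surface.

The results are stated in Section 2. Section 3 contains some estimates and Section 4 the coupling lemma. The regularity theorem is proved in Section 5. Section 6 shows that the rank condition is sharp, and Section 7 shows that the order must be restricted.

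\section{Statement of results}

Throughout, $d\ge2$, $\Lambda\ge2$, $\alpha\in(0,2)$ and
\[\eps=2-\alpha.\]
We write $B(x,r)$ for an open ball, $|a|$ for the operator norm of a matrix, and $a:X=\tr(aX)$. A symmetric matrix $X$ is identified with the quadratic form $X(x)=Xx\cdot x$. The trace of its restriction to a subspace $\Pi$ is $\tr_\Pi X$. The letter $C$ denotes constants whose value may change.

\begin{assumption}\label{A1}
For every $x$, the matrix $a(x)$ is symmetric and nonnegative, $|a(x)|\le\Lambda$, $|b(x)|\le\Lambda$, and
\[\tr a(x)\ge(d-1)|a(x)|.\]
\end{assumption}

The last inequality always holds when $d=2$. In any dimension it holds for $a=m(x)(I-\nu(x)\otimes\nu(x))$, where $m\ge0$ and $|\nu|=1$.

\begin{assumption}\label{A2}
For every $x$, the measure $n=n(x,\cdot)$ has the following properties.
\begin{enumerate}[(a)]
\item $n(|h|\ge r)\le\Lambda\eps r^{-\alpha}$ for all $r>0$.
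\item $\int_{r\le|h|<\Lambda r}(e\cdot h)^2\,n(dh)\ge\Lambda^{-1}\eps r^{\eps}$ for all $r\in(0,1]$ and all unit vectors $e$.
\item If $d\ge3$, then $n$ is invariant under orthogonal transformations.
\end{enumerate}
\end{assumption}

Let $\Delta_\alpha$ be the jump operator with $n(dh)=\eps|h|^{-d-\alpha}dh$. It satisfies Assumption \ref{A2} for all $\alpha\in[1,2)$, with $\Lambda$ depending only on $d$.

Let $(\bP^x,X_t)$ solve the martingale problem for $\sL$, and let $\tau_B$ be the exit time from a ball $B$. A bounded function $u$ is harmonic in $B$ if $u(X_{t\wedge\tau_B})$ is a $\bP^x$-martingale for every $x\in B$.

We work with a larger class of functions. Let $\sM^+\varphi(x)$ and $\sM^-\varphi(x)$ be the supremum and infimum of $\sL\varphi(x)$ over all operators satisfying the two assumptions. For $F\ge0$, let $\sS(B,F)$ be the set of bounded Borel functions $u$ on $\bR^d$ that are continuous in $B$ and have the following property. Whenever $\varphi\in C_b^\infty(\bR^d)$, $x\in B$ and $\varphi(x)=u(x)$,
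\[ \varphi\ge u\ \Longrightarrow\ \sM^+\varphi(x)\ge-F,\qquad \varphi\le u\ \Longrightarrow\ \sM^-\varphi(x)\le F.\]
This class contains every bounded $C^2$ function with $|\sL u|\le F$ in $B$. It also contains every harmonic function that is continuous in $B$. Indeed, if $\varphi\ge u$ and $\varphi(x)=u(x)$, then $\bE^x\int_0^{t\wedge\tau_B}\sM^+\varphi(X_s)\,ds\ge0$. As $\sM^+\varphi$ is continuous, we may divide by $t$ and let $t\to0$.

Our main result is the following.

\begin{theorem}\label{T1}
Let $0<\gamma<1$ if $d=2$, and $0<\gamma<1/(60d)$ if $d\ge3$. There exists $\alpha_0<2$, depending only on $d$, $\Lambda$ and $\gamma$, with the following property. If $\alpha\in[\alpha_0,2)$, $R\in(0,1]$ and $u\in\sS(B(z_0,R),F)$, then
\[|u(x)-u(y)|\le C(\|u\|_\infty+F)|x-y|^\gamma,\qquad x,y\in B(z_0,R/2),\]
where $C$ depends only on $d$, $\Lambda$, $\gamma$ and $R$.
\end{theorem}

One consequence is a gradient estimate for Isaacs equations whose second order part is degenerate. No convexity is needed.

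\begin{corollary}\label{C1}
Let $\gamma$ and $\alpha$ be as in Theorem \ref{T1}. Let $\sL^{ij}$ be a family of operators with constant coefficients satisfying Assumptions \ref{A1} and \ref{A2}. If $u\in C_b^2(\bR^d)$ and $\inf_i\sup_j\sL^{ij}u=f$ with $f$ Lipschitz, then
\[\|u\|_{C^{1,\gamma}(\bR^d)}\le C(d,\Lambda,\gamma)\,(\|u\|_\infty+\|\nabla f\|_\infty).\]
\end{corollary}

The next two theorems show that Theorem \ref{T1} is sharp. We say that a family of operators has {\it no modulus of continuity} if there is $R>0$ with the following property. For each $\delta>0$, some operator in the family has a harmonic function $u$ in $B(0,R)$ which is continuous there, takes values in $[0,1]$, and oscillates by at least $1/2$ on $B(0,\delta)$.

\begin{theorem}\label{T2}
Let $d\ge3$, $1\le k<d-1$ and $\alpha\in(0,2)$. The operators $a(x):D^2+\Delta_\alpha$, with $a$ smooth and positive definite, $|a|\le1$ and $\tr a\ge k|a|$, have no modulus of continuity.
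\end{theorem}

\begin{theorem}\label{T3}
Let $d=2$ and $\alpha\in(0,2)$. There is $C_\alpha$ such that the operators \eqref{op} with $b=0$, with $a$ smooth and positive definite, $|a|\le1$, and with a radial jump density satisfying
\[\eps|h|^{-2-\alpha}\le n(x,h)\le C_\alpha|h|^{-2-\alpha},\]
have no modulus of continuity. If $\alpha<1$, the jump part can be taken to be $\Delta_\alpha$.
\end{theorem}

\begin{remark}
Theorem \ref{T3} shows that in the plane $\alpha_0$ must tend to $2$ as $\Lambda\to\infty$. Our $\alpha_0$ comes from a compactness argument, and we do not determine its best value, even for $\Delta_\alpha$. We also do not know whether Assumption \ref{A2}(c) is needed.
\end{remark}

\section{Some estimates}

In Sections 3 to 5 we assume $\alpha\ge3/2$. Integrating the tail bound in Assumption \ref{A2}(a) gives, for $0<r<s$,
\begin{equation}\label{mom1}
\int_{|h|\ge r}|h|\,n(dh)\le3\Lambda\eps r^{1-\alpha},\qquad
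\int_{r\le|h|<s}|h|^2n(dh)\le\Lambda\eps s^\eps\Big(1+2\log\frac sr\Big).
\end{equation}
Also, for $r\le1$ and $|e|=1$,
\begin{equation}\label{mom2}
\Lambda^{-2}r^\eps\le\int_{|h|<r}(e\cdot h)^2n(dh)\le\int_{|h|<r}|h|^2n(dh)\le2\Lambda r^\eps .
\end{equation}
The lower bound follows by summing (b) over annuli and using $\Lambda^\eps-1\le\eps\Lambda$.

Suppose $\tr a\ge(d-1)|a|$. Let $\lambda_i$ be the eigenvalues of $a$, and let $\Pi_i$ be the hyperplanes orthogonal to a corresponding orthonormal basis of eigenvectors. Then for every $X$,
\begin{equation}\label{dec}
a:X=\sum_{i=1}^d\mu_i\tr_{\Pi_i}X,\qquad \mu_i=\frac{\tr a}{d-1}-\lambda_i\ge0.
\end{equation}

The next lemma will give the gain produced by jumps of one size.

\begin{lemma}\label{gain}
Let $c>0$. Let $\phi$ be continuous on $\bR^d$, with $\phi(0)=0$ and $\phi(x)\le|x|^2$. Suppose that, in the sense of distributions,
\begin{equation}\label{conc}
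\Delta\phi\le-2c,\qquad \tr_\Pi D^2\phi\le0\quad\text{for every hyperplane }\Pi.
\end{equation}
Let $\mu$ be a measure on $\{1\le|h|<\Lambda\}$ with mass at most $\Lambda$ and $\int(e\cdot h)^2d\mu\ge1/\Lambda$ for all unit $e$. If $d\ge3$, assume $\mu$ is rotation invariant. Then $\int\phi\,d\mu\le-2c_0$, where $c_0>0$ depends only on $c$ and $\Lambda$.
\end{lemma}

\proof The mean of $\phi$ over $\partial B(z,r)$ is at most $\phi(z)-cr^2/d$. If $d\ge3$, taking $z=0$ gives $\int\phi\,d\mu\le-c/\Lambda$.

Let $d=2$. Then $\phi$ is concave, so $\phi(x)\le\phi(sx)/s\le s|x|^2$ for $0<s<1$. Hence $\phi\le0$. Put $\tau=c/(72\Lambda^2)$ and consider the convex set $S=\{|h|\le\Lambda:\phi(h)\ge-\tau\}$. If $S$ contains a disc of radius $r$, the mean value inequality gives $cr^2/2\le\tau$, that is, $r\le1/(6\Lambda)$.

The width of a planar convex set is at most three times its inradius, and $0\in S$. So there is a unit vector $e$ with $|e\cdot h|\le1/(2\Lambda)$ on $S$. Then $\int_S(e\cdot h)^2d\mu\le1/(4\Lambda)$, and therefore $\mu(S^c)\ge3/(4\Lambda^3)$. Thus $\int\phi\,d\mu\le-3\tau/(4\Lambda^3)$.
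\qed

\section{A coupling lemma}

Let $0<\theta<1$, with $\theta\ge1-1/(60d)$ if $d\ge3$, and put
\begin{equation}\label{Q}
Q(z)=z_2^2+\dots+z_d^2-\theta z_1^2 .
\end{equation}

\begin{lemma}\label{couple}
Let $\Pi,\Pi'$ be hyperplanes with $T=\tr_\Pi Q>0$ and $T'=\tr_{\Pi'}Q>0$. Let $(f_i)$ be an orthonormal basis of $\Pi$. There are $s>0$ and a linear isometry $O:\Pi\to\Pi'$ such that
\[\sum_iQ(f_i-sOf_i)\le0 .\]
\end{lemma}

\proof If $d=2$, neither line is the $z_1$-axis. We choose $s$ and $O$ so that $f_1$ and $sOf_1$ have the same second coordinate.

Let $d\ge3$. Given $O$, put $J=\sum_iQ(f_i-Of_i)$. With $s=\sqrt{T/T'}$, expanding the squares gives
\[\sum_iQ(f_i-sOf_i)=s\big[J-(\sqrt T-\sqrt{T'})^2\big].\]
So it is enough to find $O$ with $J\le(\sqrt T-\sqrt{T'})^2$.

Let $\nu,\nu'$ be unit normals to $\Pi,\Pi'$, and put $v=\nu-\nu'$ and $w=\nu+\nu'$. These vectors are orthogonal and $|v|^2+|w|^2=4$. If one of them vanishes we take $O=I$. We have $T-T'=(1+\theta)v_1w_1$ and $T,T'\le d$, so
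\begin{equation}\label{c1}
(\sqrt T-\sqrt{T'})^2\ge v_1^2w_1^2/(4d).
\end{equation}

Let $E$ be a two dimensional subspace containing $e_1$ and $v$, and let the subscript $E$ denote projection on $E$. The vectors $\nu$ and $\nu'$ have the same component orthogonal to $E$. Hence some rotation $O$ of $E$, extended by the identity on $E^\perp$, sends $\nu$ to $\nu'$ and $\Pi$ to $\Pi'$. The map $I-O$ vanishes on $E^\perp$, and on $E$ it is $|v|/|\nu_E|$ times a rotation. Summing $Q((I-O)f)$ over the orthonormal basis formed by the $f_i$ and $\nu$, we get
\begin{equation}\label{c2}
J=(1-\theta)\frac{|v|^2}{|\nu_E|^2}-Q(v).
\end{equation}

Now $2\nu_E=v+w_E$ with $w_E\perp v$, so $4|\nu_E|^2\ge|v|^2+w_1^2$. Put $x=v_1^2/|v|^2$ and $y=w_1^2/|w|^2$. Then $x+y\le1$ and $Q(v)\ge(1-2x)|v|^2$. By \eqref{c1} and \eqref{c2}, it suffices to prove
\begin{equation}\label{c3}
4(1-\theta)\le(|v|^2+w_1^2)\Big(1-2x+\frac{xw_1^2}{4d}\Big).
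\end{equation}
Replacing $\nu'$ by $-\nu'$ exchanges $v$ and $w$. So we may assume $|w|^2\ge2$, and it also suffices to prove \eqref{c3} with $v,x$ and $w,y$ exchanged.

If $y\le\frac12-\frac1{40d}$, the exchanged right side is at least $\frac1{10d}$. Otherwise $w_1^2\ge\frac{59}{60}$ and $x\le\frac12+\frac1{40d}$. The second factor in \eqref{c3} is decreasing in $x$, so the right side is at least
\[\frac{59}{60}\Big(\frac{59}{480d}-\frac1{20d}\Big)>\frac1{15d}.\]
Since $4(1-\theta)\le\frac1{15d}$, the lemma follows.
\qed

\begin{corollary}\label{XY}
Let $c>0$, and let $X,Y$ be quadratic forms with
\[X(x)-Y(y)\le Q(x-y)-c|x-y|^2,\qquad x,y\in\bR^d.\]
Suppose $\tr_{\Pi'}Y\le0$ for some hyperplane $\Pi'$. Then $\tr X\le-c$, and $\tr_\Pi X\le0$ for every hyperplane $\Pi$.
\end{corollary}

\proof Taking $x=0$ shows that $\tr_{\Pi'}Q>0$. Let $\nu'$ be a unit normal to $\Pi'$ and put $X'(x)=X(x)+c(\nu'\cdot x)^2$. Then $X'(x)-Y(y)\le Q(x-y)$ for all $x$ and all $y\in\Pi'$.

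If $\tr_\Pi Q\le0$, we take $y=0$ and get $\tr_\Pi X'\le0$. Otherwise we take $x=f_i$ and $y=sOf_i$ from Lemma \ref{couple} and sum, which gives $\tr_\Pi X'\le s^2\tr_{\Pi'}Y\le0$. Finally, summing over the coordinate hyperplanes gives $\tr X'\le0$.
\qed

\section{The regularity theorem}

Fix $\gamma$ as in Theorem \ref{T1}, and choose $\theta<1-\gamma$ satisfying the conditions of Section 4. The second order Taylor polynomial of $|e_1+z|^\gamma-1-\gamma z_1$ is $\frac\gamma2(z_2^2+\dots+z_d^2-(1-\gamma)z_1^2)$. Hence there are positive constants $\kappa,c,r_0,C_1$ such that
\begin{equation}\label{tay}
|e_1+z|^\gamma-1-\gamma z_1\le
\begin{cases}\kappa\,(Q(z)-2c|z|^2)&\text{if }|z|\le2r_0,\\ \kappa\, C_1(|z|^2\wedge|z|)&\text{for all }z.\end{cases}
\end{equation}
Let $c_0$ be given by Lemma \ref{gain} for this $c$, and put $c_1=c_0/\log\Lambda$.

Let $\eps\le\sigma\le1/(2\Lambda)$. By a {\it $\sigma$-pair} we mean two continuous functions $V,W$ on $\bR^d$, of at most linear growth and vanishing at $0$, with the following three properties.
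\begin{enumerate}[(P1)]
\item $V(x)-W(y)\le Q(x-y)-2c|x-y|^2$ for $|x|,|y|\le r_0$.
\item $V(x)\le C_1(|x|^2\wedge|x|)$ and $W(x)\ge-C_1(|x|^2\wedge|x|)$ for all $x$.
\item There is $M<\infty$ such that the following holds for $W$, and also with $-V$ in place of $W$. If $Y$ is a quadratic form and $W(z+h)\ge W(z)+p\cdot h+Y(h)$ for $|h|<s$, then
\begin{multline*}
\inf_{a,n}\Big\{2a:Y+\int_{|h|<s}Y(h)\,n(dh)\\+\int_{|h|\ge s}[W(z+h)-W(z)-p\cdot h]\,n(dh)\Big\}\le\sigma(1+|p|).
\end{multline*}
The infimum is over $a\ge0$ with $|a|\le M$ and $\tr a\ge(d-1)|a|$, and over $n$ satisfying Assumption \ref{A2}.
\end{enumerate}
If $(V,W)$ is a $\sigma$-pair, then so is $(-W,-V)$. It is important that no bound on $M$ is assumed.

\begin{proposition}\label{nopair}
There is $\sigma_0>0$, depending only on $d,\Lambda,\gamma$, such that no $\sigma$-pair exists when $\eps\le\sigma\le\sigma_0$.
\end{proposition}

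We first show that this implies the theorem.

\longproof{of Theorem \ref{T1}} Take $\sigma=\sigma_0$ and $\alpha_0=2-\sigma_0$, and assume $\|u\|_\infty+F\le1$. Let $\psi$ be smooth with $0\le\psi\le10$, equal to $0$ on $B(z_0,R/2)$ and to $10$ off $B(z_0,3R/4)$. Put
\[v=(u-\psi)\vee(-3),\qquad w=(u+\psi)\wedge3.\]
These functions are continuous on $\bR^d$ and constant outside a compact set, and $v\le u\le w$.

If $\varphi\in C_b^\infty$ touches $v$ from above at $x$, then $\sM^+\varphi(x)\ge-C_0$, with $C_0=C_0(d,\Lambda,R)$. Indeed, either $\varphi$ has a global minimum at $x$, or $x\in B(z_0,R)$ and $\varphi+\psi$ touches $u$ there. In the same way $\sM^-\varphi\le C_0$ where $\varphi$ touches $w$ from below.

It is enough to find $N$ with $v(x)-w(y)\le N|x-y|^\gamma$ for all $x,y$. If this fails for some $N\ge2$, then $v(x)-w(y)-N|x-y|^\gamma$ has a positive maximum at some $(\bar x,\bar y)$. We have $r=|\bar x-\bar y|>0$ and $Nr^\gamma\le2$. After a rotation, $\bar x-\bar y=re_1$. Define
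\[\kappa V(x)=\frac{v(\bar x+rx)-v(\bar x)}{Nr^\gamma}-\gamma x_1,\qquad
\kappa W(y)=\frac{w(\bar y+ry)-w(\bar y)}{Nr^\gamma}-\gamma y_1 .\]
Properties (P1) and (P2) follow from maximality and \eqref{tay}.

To check (P3), compensate all the jumps in \eqref{op}. By \eqref{mom1}, the new drift is bounded by $4\Lambda$. The change of scale replaces $a$ by $r^{-\eps}a$ and $n$ by $r^\alpha n(r\,\cdot)$, which still satisfies Assumption \ref{A2}. It multiplies the drift by $r^{\alpha-1}\le r^{1/2}$, and replaces $C_0$ by $C_0r^{\alpha-\gamma}/(\kappa N)$.

The function $w$ is a uniform limit of smooth functions lying below it. We glue these to the given polynomial by a cutoff equal to $1$ for $|h|\le s/2$ and to $0$ for $|h|\ge s$. This produces test functions touching $w$ from below. In the limit we obtain the inequality in (P3), with $M=\Lambda r^{-\eps}$ and right side
\[\frac{C_0}{\kappa N}+4\Lambda r^{1/2}\Big(|p|+\frac\gamma\kappa\Big).\]
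The same argument applies to $-v$. Since $r\le(2/N)^{1/\gamma}$, this right side is at most $\sigma(1+|p|)$ once $N$ exceeds a constant depending on $d,\Lambda,\gamma,R$. That contradicts Proposition \ref{nopair}.
\qed

We turn to the proposition. Let $(V,W)$ be a $\sigma$-pair and put $\rho_j=\sigma\Lambda^{-j}$ for $j\ge0$. Call the scale $\rho_j$ {\it good} if, for all $|z|\le\sigma\rho_j$ and all $n$ satisfying Assumption \ref{A2},
\begin{equation}\label{good}
\int_{\rho_j\le|h|<\Lambda\rho_j}W(z+h)\,n(dh)\ge c_0\eps\rho_j^\eps,
\end{equation}
and the same holds with $-V$ in place of $W$. We write $W_t(y)=t^{-2}W(ty)$ and $V_t(x)=t^{-2}V(tx)$.

\begin{lemma}\label{touch}
Let $t=\rho_j$, and suppose that $\rho_i$ is good for all $i<j$. Let $\Gamma\ge1$. Suppose that $|y|,|p|,W_t(y)\le\Gamma$ and
\[W_t(y+h)\ge W_t(y)+p\cdot h+Y(h),\qquad|h|<1/\Gamma.\]
Then
\begin{equation}\label{key}
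\inf_{a,n}\Big\{2a:Y+\int_{|h|<t/\Gamma}Y(h)\,n(dh)\Big\}\le-c_1(1-t^\eps)+C_2\sigma^{1/2}+C_\Gamma\sigma^{1/2}t^\eps .
\end{equation}
Here $C_2$ depends only on $d,\Lambda,\gamma$, and $C_\Gamma$ depends also on $\Gamma$.
\end{lemma}

\proof We apply (P3) at $z=ty$, with gradient $tp$ and $s=t/\Gamma$, and bound the last integral there from below. We will use $\eps\log(1/\sigma)\le\sigma^{1/2}$ and $\sigma^{-\eps}\le2$.

By Assumption \ref{A2}(a) and \eqref{mom1}, the terms $-W(z)$ and $-tp\cdot h$ contribute at least $-C_\Gamma\eps t^\eps$.

Put $L=\Gamma t/\sigma$. If $\rho_i\ge L$, then $i<j$ and $|z|\le\sigma\rho_i$, so \eqref{good} applies. We have $\rho_i^\eps-\rho_{i+1}^\eps\le\eps\rho_i^\eps\log\Lambda$. Hence these annuli together contribute at least
\[c_1(\sigma^\eps-L^\eps)\ge c_1(1-t^\eps)-C\sigma^{1/2}-C_\Gamma\sigma^{1/2}t^\eps .\]
This bound is also true when there are no such annuli, since then $L>\sigma$.

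Every remaining $h$ satisfies $t/\Gamma\le|h|<\Lambda L$ or $|h|\ge\Lambda\sigma$. By (P2),
\[W(z+h)\ge-4C_1\big(|h|^2\wedge|h|+\Gamma^2t^2\big).\]
The constant $\Gamma^2t^2$ integrates to at most $C_\Gamma\eps t^\eps$. By \eqref{mom1}, the integral of $|h|^2\wedge|h|$ is at most $C_\Gamma\sigma^{1/2}t^\eps$ over the first range and $C\sigma^{1/2}$ over the second. Finally, the right side in (P3) is at most $\sigma+\Gamma\sigma t^\eps$.
\qed

\begin{lemma}\label{blow}
Consider a sequence of $\sigma_m$-pairs and scales $t_m=\rho_{j_m}$, such that all scales larger than $t_m$ are good for the $m$-th pair. Assume one of the following.
\begin{enumerate}[(A)]
\item $\sigma_m\to0$.
\item The pair, $\sigma$ and $\alpha$ are fixed, $C_2\sigma^{1/2}\le c_1/2$, and $j_m\to\infty$.
\end{enumerate}
Let $V_m,W_m$ be the $m$-th pair rescaled at $t_m$. Then there is a function $\phi$ satisfying the hypotheses of Lemma \ref{gain} such that, along a subsequence, $V_m\le\phi+o(1)$ locally uniformly.
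\end{lemma}

\proof In both cases $t_m\to0$. Put $Q_1(z)=Q(z)-c|z|^2$ and
\[\phi_m(x)=\min_{|y|\le r_0/t_m}\,[W_m(y)+Q_1(x-y)].\]
By (P1), $V_m(x)\le\phi_m(x)$ for $|x|\le r_0/t_m$. Also $W_m(y)\ge-Q_1(y)+c|y|^2$ for $|y|\le r_0/t_m$. Comparing with $y=0$, we see that minimizers satisfy $|y|\le C|x|$ and that $-C|x|^2\le\phi_m\le Q_1$.

The function $\phi_m-Q_1$ is a minimum of affine functions, so it is concave. Hence a subsequence converges locally uniformly to a function $\phi$ with $\phi(0)=0$, $\phi\le Q_1$ and $\phi-Q_1$ concave. By Alexandrov's theorem $\phi$ is twice differentiable almost everywhere, and the singular part of $D^2\phi$ is nonpositive. It is therefore enough to prove \eqref{conc} at a point $x_0$ where $\phi$ is twice differentiable.

Let $\tau>0$ and $X=\frac12D^2\phi(x_0)-\tau I$. Then $X-Q_1$ is negative definite. By uniform convergence there are $\delta>0$, points $x_m\to x_0$ and bounded vectors $p_m$ such that
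\[\phi_m(x_m+x)\ge\phi_m(x_m)+p_m\cdot x+X(x),\qquad|x|\le\delta .\]
Let $y_m$ be a minimizer for $\phi_m(x_m)$. Both $y_m$ and $W_m(y_m)$ are bounded. For $|y|\le1$ and large $m$,
\[\phi_m(x_m+x)\le W_m(y_m+y)+Q_1(x_m-y_m+x-y),\]
with equality at $x=y=0$. Taking $y=0$ shows that $p_m=\nabla Q_1(x_m-y_m)$. Therefore
\[W_m(y_m+y)\ge W_m(y_m)+p_m\cdot y+X(x)-Q_1(x-y),\qquad|x|\le\delta,\ |y|\le1 .\]
Define
\[Y(y)=\max_{x\in\bR^d}\,[X(x)-Q_1(x-y)].\]
This is a finite quadratic form, and the maximizing $x$ is a linear function of $y$. So the hypotheses of Lemma \ref{touch} hold at $y_m$, with this $Y$ and with $\Gamma$ independent of $m$.

We claim that $\tr_{\Pi'}Y\le0$ for some hyperplane $\Pi'$. Suppose not. Then $a:Y\ge0$ by \eqref{dec}, however large $a$ is. If $d=2$ the form $Y$ is positive definite. If $d\ge3$ then $\tr Y>0$ and $n$ is rotation invariant. In either case \eqref{mom2} shows that the left side of \eqref{key} is at least $\mu t_m^{\eps}$, with $\mu>0$ independent of $m$. Thus
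\[\mu t_m^\eps+c_1(1-t_m^\eps)\le C_2\sigma_m^{1/2}+C_\Gamma\sigma_m^{1/2}t_m^\eps ,\]
where $\eps$ may depend on $m$. In case (A) this is impossible, because the left side is at least $\mu\wedge c_1$. In case (B) it is impossible because $t_m^\eps\to0$. The claim follows.

Corollary \ref{XY} now gives $\tr X\le-c$ and $\tr_\Pi X\le0$ for all $\Pi$. Letting $\tau\to0$ proves \eqref{conc}.
\qed

\longproof{of Proposition \ref{nopair}} We first show that all scales are good when $\sigma$ is small. If not, there are $\sigma_m$-pairs with $\sigma_m\to0$, each having a largest scale $t_m$ that is not good. By symmetry we may assume that the inequality for $-V$ fails, for some measure $n_m$.

Let $\mu_m$ be the restriction of $\eps^{-1}t_m^\alpha n_m(t_m\,\cdot)$ to $\{1\le|h|<\Lambda\}$. It satisfies the hypotheses of Lemma \ref{gain}, and for some $|z_m|\le\sigma_m$,
\[\int V_m(z_m+h)\,\mu_m(dh)>-c_0 .\]
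By Lemma \ref{blow}(A) and Lemma \ref{gain}, along a subsequence the left side is at most $-2c_0+o(1)$. This is a contradiction.

Now let $\sigma$ be so small that all scales are good and $C_2\sigma^{1/2}\le c_1/2$, and suppose a $\sigma$-pair exists. Let $\phi$ be given by Lemma \ref{blow}(B), and put $\beta=c_1/(16dM)$. Choose a mollification $\tilde\phi$ of $\phi$ with $|\tilde\phi-\phi|\le\beta/10$ on the closed unit ball. It still satisfies $\tr_\Pi D^2\tilde\phi\le0$ for all $\Pi$.

We have $V_m(0)=\phi(0)$ and $V_m\le\phi+o(1)$. So for large $m$ the maximum of $V_m-\tilde\phi-\beta|x|^2$ over the closed unit ball is attained at a point $x_m$ with $|x_m|<1/2$, and $V_m(x_m)$ is bounded below. By Taylor's formula, Lemma \ref{touch} applies to $-V$ at $x_m$, with $\Gamma$ independent of $m$ and
\[Y=-\tfrac12D^2\tilde\phi(x_m)-2\beta I .\]
By \eqref{dec}, $2a:Y\ge-4\beta dM=-c_1/4$. By \eqref{mom2}, the integral in \eqref{key} tends to $0$ uniformly in $n$. Letting $m\to\infty$ in \eqref{key} gives $-c_1/4\le-c_1/2$, which is false.
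\qed

\longproof{of Corollary \ref{C1}} For every $h\ne0$, the function $(u(\cdot+h)-u)/|h|$ belongs to $\sS(B,\|\nabla f\|_\infty)$ for every unit ball $B$. Applying Theorem \ref{T1} and letting $h\to0$ gives $[\nabla u]_{C^\gamma}\le C(\|\nabla u\|_\infty+\|\nabla f\|_\infty)$. The term $\|\nabla u\|_\infty$ is absorbed by the interpolation inequality
\[\|\nabla u\|_\infty\le\delta^\gamma[\nabla u]_{C^\gamma}+2\delta^{-1}\|u\|_\infty\]
with $\delta$ small.
\qed

\section{Sharpness of the rank condition}

We begin with some facts used in this section and the next. In our examples $a$ is smooth and uniformly positive definite, and the jump part is $\Delta_\alpha$ plus a kernel of bounded total mass. The process is therefore well defined: one solves a stochastic differential equation with Lipschitz coefficients and adds the extra jumps by Meyer's construction \cite{Me}.

For bounded Borel $g$, the function $u(x)=\bE^xg(X_{\tau_B})$ is harmonic in $B$. It is continuous in $B$ by Theorem 2.3 of \cite{Fo}. That theorem states that bounded harmonic functions are locally H\"older continuous when $a$ is uniformly elliptic, $b$ is bounded and $\sup_x\int(|h|^2\wedge1)\,n(x,h)\,dh<\infty$.

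By Dynkin's formula, if $\Psi\in C_b^2$ satisfies $\sL\Psi\ge0$ in an open set $U\subset B$ and $\Psi\le u$ off $U$, then $\Psi\le u$ everywhere. For $0<q<d$ we have $\Delta_\alpha|x|^{-q}=c_*|x|^{-q-\alpha}$, with $c_*<0$ when $q<d-\alpha$; see \cite{La}.

Finally, it is enough to work in $B(0,1)$ with $|a|$ bounded by any constant independent of $\delta$. Indeed, passing to $u(x/R)$ multiplies the diffusion matrix by $R^\eps$ and preserves the bounds on the jump density.

Write $\hat x=x/|x|$.

\begin{proposition}\label{sets}
Let $d\ge3$ and $k<d$. Let $A_+,A_-$ be disjoint nonempty closed regions of $\bR^d\setminus\{0\}$ with smooth boundaries, invariant under a dilation $x\mapsto\lambda x$ with $\lambda>1$. Suppose that at each boundary point $x$ there is a matrix $a\ge0$ with
\begin{equation}\label{via}
a\nabla G=0,\qquad a:D^2G>0,\qquad\tr a>k|a|,\qquad\tr a>2a(\hat x),
\end{equation}
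where $G$ is a local defining function that is positive inside the region. Then the conclusion of Theorem \ref{T2} holds for this $d$ and $k$, and for every $\alpha$.
\end{proposition}

\proof Condition \eqref{via} does not depend on the choice of $G$. The quotient by the dilation is compact, so we may choose global defining functions $G_\pm$ that are invariant under it. Near a boundary point, \eqref{via} persists if $a$ is replaced by $PaP$, where $P$ is the projection on $\nabla G_\pm^\perp$. The conditions are convex in $a$, and the identity matrix satisfies the last two.

A partition of unity therefore gives a smooth invariant field $a(x)$ that satisfies the last two conditions everywhere, and the first two on $\{0\le G_\pm\le\tau\}$ for some small $\tau>0$. Let $U_\pm=\chi(G_\pm/\tau)$, where $\chi$ increases smoothly from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. Then $a:D^2U_\pm\ge0$, and $U_\pm$ attains the value $1$.

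We have
\[a:D^2|x|^q=q|x|^{q-2}\big(\tr a+(q-2)a(\hat x)\big).\]
So we can fix $q\in(0,\eps\wedge1)$ with $a:D^2|x|^q\ge c|x|^{q-2}$ for some $c>0$, and $a:D^2|x|^{-q}\le0$.

Let $f$ equal $|x|^q$ on $B(0,2)$, be smooth away from $0$, be constant near infinity, and take values in $[0,3]$. Given a small $\delta$, smooth $U_\pm$ and $f$ inside $B(0,\delta/2)$, keeping their ranges. In the same ball, smooth $a$ by interpolating with $I$. Let $g_\delta$ be smooth, equal to $(\delta/|x|)^q$ for $|x|\ge\delta/2$, and such that $1\le g_\delta\le(\delta/|x|)^q$ on $B(0,\delta)$. Put
\[\Psi_\pm=U_\pm+\frac{f-3}{100}-g_\delta .\]
For $\delta\le|x|\le1$ we have $|\Delta_\alpha U_\pm|+|\Delta_\alpha f|\le C|x|^{-\alpha}$ and $\Delta_\alpha g_\delta\le0$. Hence
\[(Ma:D^2+\Delta_\alpha)\Psi_\pm\ge\frac{Mc}{100}|x|^{q-2}-C|x|^{-\alpha}>0\]
on this annulus, for some $M$ independent of $\delta$. This remains true after adding a small multiple of $I$ to $a$.

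Let $u(x)=\bP^x(X_{\tau_B}\in A_+)$ with $B=B(0,1)$. Off the open annulus we have $\Psi_+\le u$ and $\Psi_-\le1-u$, so both inequalities hold everywhere. By dilation invariance there are points $x_\pm$ with $|x_\pm|\le C\delta$, $U_\pm(x_\pm)=1$ and $g_\delta(x_\pm)\le1/10$. Then $u(x_+)-u(x_-)\ge1/2$.
\qed

\longproof{of Theorem \ref{T2} for $d\ge4$} First let $d=4$ and $k<3$. Write $x=(x',x'')\in\bR^2\times\bR^2$ and
\[g(x)=\frac{|x'|^2-|x''|^2}{|x|^2},\qquad A_\pm=\{\pm g\ge\beta\},\]
where $\beta>0$ is small. The two boundaries lie on either side of the minimal cone over the Clifford torus.

Let $e'$ and $e''$ be unit tangents to the circles $|x'|=\text{const}$ and $|x''|=\text{const}$ in the two factors. On $\partial A_+$ take
\[a=(1+2\beta)\,e'\otimes e'+(1-2\beta)\,e''\otimes e''+\hat x\otimes\hat x .\]
Then $a\nabla g=0$ and
\[a:D^2g=2|x|^{-2}\big[(1+2\beta)(1-\beta)-(1-2\beta)(1+\beta)\big]=4\beta|x|^{-2}.\]
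Moreover $\tr a=3$, $|a|=1+2\beta$ and $a(\hat x)=1$. So \eqref{via} holds when $\beta$ is small. The case of $A_-$ is symmetric, and Proposition \ref{sets} applies.

For $d>4$, use the four dimensional example with $k'=\max(1,k-d+4)$, and regard $u$ as a function on $\bR^d$. On such functions $\Delta_\alpha$ acts as a constant multiple of its four dimensional version. We multiply $a$ by this constant and add the diagonal block $(\tr a/k')I_{d-4}$. The new matrix has effective rank $k'+d-4\ge k$.
\qed

In $\bR^3$ the only smooth minimal cones are planes, so a different construction is needed. We use Scherk's surface $\sinh\xi\sinh\eta=\sin\tau$. It is a smooth minimal surface with nowhere vanishing curvature.

\longproof{of Theorem \ref{T2} for $d=3$} Let $k<2$. Fix $\beta\in(0,1)$ with $1+\beta^2>k$, and put $S={\rm diag}(1,1,\beta)$. If $P$ is the projection on a plane, then $a=SPS$ satisfies
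\begin{equation}\label{SPS}
\tr a\ge1+\beta^2>k|a|,\qquad\tr a-2a(e_3)\ge1-\beta^2 .
\end{equation}
So the last two conditions in \eqref{via} hold whenever $a$ is close to some $SPS$ and $\hat x$ is close to $e_3$. We will choose a small $\omega$ and a large $\ell$, and then a large $N$.

\medskip\noindent{\it The surface.} Start with the union of the three coordinate planes. In the cone $|x_1|,|x_2|\le2\omega x_3$ use the coordinates
\[\xi=Nx_1/x_3,\qquad\eta=Nx_2/x_3,\qquad\tau=(N/\beta)\log x_3 .\]
Let $\zeta$ be a smooth cutoff function of $(x_1/x_3,x_2/x_3)$, equal to $1$ when $|x_1|,|x_2|\le\omega x_3$ and to $0$ near the boundary of the cone. Inside the cone, replace the two planes by the surface
\[\sinh\xi\,\sinh\eta=\zeta\sin\tau .\]
Do the same around the other five half-axes, using rotations that permute the axes and preserve $x_1x_2x_3$.

The result is a smooth surface $\Sigma$, invariant under dilation by $e^{2\pi\beta/N}$. It separates $\bR^3\setminus\{0\}$ into two open sets $\Omega_\pm$, which agree with $\{\pm x_1x_2x_3>0\}$ outside the six cones. We call the part with $|\xi|,|\eta|\le\ell$, and its five analogues, the cores. The rest of $\Sigma$ consists of twelve graphs over sectors of the coordinate planes, which we call the wings.

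All wings are treated alike, so consider the one over $x_1,x_3>0$. It is a graph $x_2=w(x_1,x_3)$ with $\Omega_+$ above it. Near the $x_3$-axis,
\[w=\frac{x_3}N\,{\rm arcsinh}\frac{\zeta\sin\tau}{\sinh\xi}.\]
There is a similar formula near the $x_1$-axis, and $w=0$ in between.

\medskip\noindent{\it The regions.} Put $r=(x_1^2+x_3^2)^{1/2}$ and $H=2(x_1+x_3)-r$. Then $H>0$ and $D^2H=-r^{-1}e\otimes e$, where $e$ is the angular unit vector in the $(x_1,x_3)$-plane. We obtain $A_\pm\subset\Omega_\pm$ by moving $\Sigma$ slightly into $\Omega_\pm$. On the wing the new boundary is the graph $x_2=w\pm N^{-2}H$.

At the edge of a core this is a displacement of size $O(1/N)$, together with its derivatives, in the coordinates $(\xi,\eta,\tau)$. We extend it over the core as a displacement of the same size along a fixed periodic vector field transversal to Scherk's surface. For large $N$, the regions $A_\pm$ are smooth, disjoint and invariant under the dilation. It remains to check \eqref{via}.

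On the wing we take $a$ to be the lift to the tangent plane of a positive definite $2\times2$ matrix $a'$ in the variables $(x_1,x_3)$. With $G=\pm(x_2-w)-N^{-2}H$,
\begin{equation}\label{wing}
a:D^2G=\mp\,a':D^2w+N^{-2}r^{-1}a'(e).
\end{equation}

\medskip\noindent{\it The part of the wing near an axis.} Let $\xi\ge\ell$ and $x_1\le\omega x_3$. Here $\zeta=1$, the slope of the graph is $O(e^{-\ell}+N^{-2})$, and
\[D^2w=\frac{2Ne^{-\xi}}{x_3}\left[\begin{pmatrix}\sin\tau&-\beta^{-1}\cos\tau\\-\beta^{-1}\cos\tau&-\beta^{-2}\sin\tau\end{pmatrix}+O\big(\omega+N^{-1}+e^{-2\ell}\big)\right].\]
The displayed matrix has norm at least $1$ and is orthogonal to ${\rm diag}(1,\beta^2)$. So there is $a'$ within $O(\omega+N^{-1}+e^{-2\ell})$ of ${\rm diag}(1,\beta^2)$ with $a':D^2w=0$. Then \eqref{wing} is positive. If $\omega$ is small and $\ell$ and $N$ are large, the other conditions follow from \eqref{SPS}. We now fix $\omega$ and $\ell$.

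\medskip\noindent{\it The middle of the wing.} Let $\omega\le x_1/x_3\le1/\omega$. Here $|\nabla w|+r|D^2w|\le CNe^{-N\omega}$. Let $a'$ have eigenvalue $\beta^2$ in the radial direction and $1$ in the direction $e$. For large $N$, \eqref{wing} is positive. The last two conditions in \eqref{via} hold because $1+\beta^2$ exceeds both $k$ and $2\beta^2$.

\medskip\noindent{\it The cores.} After magnification by $N/x_3$, the boundaries converge in $C^2$, as $N\to\infty$, to the image of Scherk's surface under $S$. Let $P$ be the tangent projection of Scherk's surface. By minimality, the matrix $SPS$ satisfies $a\nabla G=0$ and $a:D^2G=0$ for the limit surface. The restriction of $D^2G$ to the tangent plane is not zero. So an arbitrarily small tangential perturbation of $SPS$ makes $a:D^2G$ positive. By compactness and \eqref{SPS}, condition \eqref{via} holds on the cores for large $N$.

Proposition \ref{sets} now completes the proof.
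\qed

\section{An example in the plane}

In this section we prove Theorem \ref{T3}. The diffusion acts only on a thin network, along which it carries the process quickly outwards. A process started off the network jumps over it and is unlikely to touch it.

\longproof{of Theorem \ref{T3}} Fix $\eta\in(0,\alpha)$ with $\eta+\alpha(1+\eta)\le2$. Put $\ell_j=4^{-j}$ and $w_j=w\ell_j^{1+\eta}$, where $w$ is small. Let $J$ be large.

For $1\le j\le J$, write $(y,s)=(x_1,x_2)$ if $j$ is even and $(y,s)=(x_2,x_1)$ if $j$ is odd. Let
\[S_j=\{|y|=\ell_j,\ |s|\le\ell_{j-1}\},\qquad T=\bigcup_{j=1}^J\{x:\dist(x,S_j)<3w_j\}.\]
Each $S_j$ is a pair of segments, and for $j\ge2$ their endpoints lie on $S_{j-1}$. Let $B=B(0,1)$. We will construct $\sL$ so that $u(x)=\bP^x(X_{\tau_B}\in T)$ satisfies $u\ge4/5$ on $S_J$ and $u(0)\le1/4$. Since $\dist(0,S_J)=\ell_J$, this proves the theorem, provided the bounds on the coefficients do not depend on $J$. The jump part will be $\Delta_\alpha$ at all points of $T$.

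\medskip\noindent{\it The lower bound.} Let $\chi$ be smooth with $1_{[-1,1]}\le\chi\le1_{(-2,2)}$. Let $\zeta$ be smooth and constant near $\pm\infty$, with $0\le\zeta\le2$ and $\zeta(s)=s^2$ on $[-1,1]$. Let $\delta_j=\delta_0\ell_j^\eta$, with $\sum_{j\ge1}\delta_j=1/40$. Define
\[b_j=\chi\Big(\frac{|y|-\ell_j}{w_j}\Big)\chi\Big(\frac{(|s|-\ell_{j-1})_+}{w_j}\Big),\qquad q_j=b_j+\delta_j\zeta(s/\ell_{j-1})+m_j .\]
Here $m_0=0$ and $m_{j-1}-m_j\in(3\delta_j,4\delta_j)$. By Sard's theorem we can choose the $m_j$ so that $0$ is a regular value of $q_i-q_j$ whenever $i\ne j$.

We have $q_j<b_j+m_{j-1}\le b_j$. So $q=\max_jq_j$ is less than $1$, is negative off $T$, and is at least $9/10$ on $S_J$. Let $K=\{x\in\overline B:q(x)\ge0\}$, which is a compact subset of $T$.

Suppose $x\in K$ and $q_j(x)=q(x)$. Then $b_j(x)>0$, and we claim that $|s|\le\ell_{j-1}$. This is clear for $j=1$. For $j\ge2$, if $|s|>\ell_{j-1}$ then $b_{j-1}(x)=1$, and so $q_{j-1}(x)>q_j(x)$. It follows that $\partial_s^2q_j(x)=2\delta_j\ell_{j-1}^{-2}$, while $|\Delta_\alpha q_j|\le Cw_j^{-\alpha}$. By the choice of $\eta$ there is $M$, depending on $w$ but not on $J$, such that
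\begin{equation}\label{qj}
M\partial_s^2q_j(x)+\Delta_\alpha q_j(x)>0 .
\end{equation}

Let $\Psi=N^{-1}\log\sum_je^{Nq_j}$ and $\pi_j=e^{N(q_j-\Psi)}$. Then
\[D^2\Psi=\sum_j\pi_jD^2q_j+N\,{\rm Cov}_\pi(\nabla q_j),\qquad\Delta_\alpha\Psi\ge\sum_j\pi_j\Delta_\alpha q_j ,\]
where the inequality follows from convexity. We claim that for large $N$, at each $x\in K$ there is a matrix $0\le a\le MI$ with $a:D^2\Psi+\Delta_\alpha\Psi>0$.

If not, take points $x_N\to x$ where this fails, with weights converging to a limit. The limit is carried by indices with $q_j(x)=q(x)$. If it is carried by one index, we contradict \eqref{qj}. Otherwise the covariance has a nonzero limit, because the gradients involved are distinct, and $a=MI$ gives a contradiction.

Fix such an $N$ with $N^{-1}\log J\le1/10$. A partition of unity gives a smooth field $0\le a\le MI$, supported in $T$, with $a:D^2\Psi+\Delta_\alpha\Psi>0$ on $K$. We add to $a$ a multiple of $I$ so small that this inequality, and the strict inequality for $\Phi$ below, are preserved. Off the set $\{x\in B:q(x)>0\}$ we have $\Psi-1/10\le u$. So this holds everywhere, and $u\ge4/5$ on $S_J$.

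\medskip\noindent{\it The upper bound.} It suffices to find a nonnegative $\Phi\in C_b^2$ with $\Phi\ge1$ on $T$ and $\Phi(0)\le1/4$, such that the jump part applied to $\Phi$ is negative on $\overline B\setminus T$. The constants below do not depend on $w$ or $J$.

Fix $p\in(0,1)$, with $p<1-\alpha$ if $\alpha<1$, and put $\beta=\eta p$. Let $\nu$ be the sum of the length measures on the $S_j$, with weights $\ell_j^{p+\beta}$, and let
\[\Phi_0(x)=\int|x-z|^{-1-p}\,\nu(dz).\]
Then $\Phi_0(0)\le C$ and $\Phi_0\ge cw^{-p}$ on $T$. Truncating $\Phi_0$ smoothly at a very high level makes it $C_b^2$. The truncation keeps these two bounds and does not increase the jump part off $T$, so we ignore it.

If $\alpha<1$, then $1+p<2-\alpha$, and so $\Delta_\alpha\Phi_0<0$ off $T$. We take $\Phi=c^{-1}w^p\Phi_0$ with $w$ small, and the proof is complete in this case.

For general $\alpha$ we add some jumps near the network. Let $r(x)=\dist(x,\bigcup_jS_j)$ and $\rho(x)=(|x|^2+\ell_J^2)^{1/2}$, so that $r\le2\rho$. The network has length at most $Ct$ in any disc of radius $t$, and the density of $\nu$ on it is comparable to $\rho^{p+\beta}$. Split $\nu$ into its parts inside and outside $B(x,\rho(x)/2)$. Since $\beta<\alpha$, we obtain
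\begin{equation}\label{u1}
\Delta_\alpha\Phi_0\le C_3\,\rho^{p+\beta}r^{-p-\alpha}\quad\text{on }\overline B\setminus T .
\end{equation}

We have $\Delta\rho^\beta\ge\beta^2\rho^{\beta-2}$, and hence $\Delta_\alpha\rho^\beta\ge c\rho^{\beta-\alpha}$. Let $H$ be a constant minus $\rho^\beta$, truncated smoothly at a large fixed radius so that $0\le H\le C$. Then
\begin{equation}\label{u2}
\Delta_\alpha H\le-c_3\,\rho^{\beta-\alpha}\quad\text{on }\overline B .
\end{equation}
Put $\Phi_1=\Phi_0+LH$, where $L\ge1$ will be chosen last.

Let $A$ be a large constant, and suppose $Ar\le\rho/4$ at $x$. The inner part of $\nu$ contributes at least $c\rho^{p+\beta}r^{-p}$ to $\Phi_0(x)$. It contributes at most $C\rho^{p+\beta}(Ar)^{-p}$ to the mean of $\Phi_0$ over $B(x,Ar)$. On this disc, $H$ and the potential of the outer part have second derivatives bounded by $C\rho^{\beta-2}$. Fixing $A$ large, we get
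\begin{equation}\label{u3}
\frac1{|B(x,Ar)|}\int_{B(x,Ar)}\Phi_1-\Phi_1(x)\le-c_4\,\rho^{p+\beta}r^{-p}+C_4L\,r^2\rho^{\beta-2}.
\end{equation}

Let $\kappa=C_3/c_4$, and choose $\omega\le1/(4A)$ with $\kappa C_4\omega^{\eps}<c_3$. At points $x\in\overline B\setminus T$ with $r\le\omega\rho$, we add jumps at rate $\kappa r^{-\alpha}$, uniformly distributed in $B(0,Ar)$. Their density is radial and at most $C|h|^{-2-\alpha}$. Their total rate is bounded, because $r\ge w_J$ off $T$.

At these points, \eqref{u1}--\eqref{u3} show that the jump part applied to $\Phi_1$ is at most
\[L(\kappa C_4\omega^\eps-c_3)\rho^{\beta-\alpha}<0.\]
At the other points of $\overline B\setminus T$ it is at most $(C_3\omega^{-p-\alpha}-Lc_3)\rho^{\beta-\alpha}$, which is negative for large $L$. Finally $\Phi_1(0)\le C$ and $\Phi_1\ge cw^{-p}$ on $T$. So $\Phi=c^{-1}w^p\Phi_1$ has the required properties when $w$ is small.
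\qed

\begin{thebibliography}{99}

\bibitem{BCCI} Barles, G., Chasseigne, E., Ciomaga, A. and Imbert, C. (2012). Lipschitz regularity of solutions for mixed integro-differential equations. \emph{J. Differential Equations} {\bf 252}: 6012--6060.

\bibitem{BCI} Barles, G., Chasseigne, E. and Imbert, C. (2011). H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations. \emph{J. Eur. Math. Soc.} {\bf 13}: 1--26.

\bibitem{BBCK} Barlow, M.T., Bass, R.F., Chen, Z.-Q. and Kassmann, M. (2009). Non-local Dirichlet forms and symmetric jump processes. \emph{Trans. Amer. Math. Soc.} {\bf 361}: 1963--1999.

\bibitem{BK} Bass, R.F. and Kassmann, M. (2005). H\"older continuity of harmonic functions with respect to operators of variable order. \emph{Comm. Partial Differential Equations} {\bf 30}: 1249--1259.

\bibitem{BL} Bass, R.F. and Levin, D.A. (2002). Harnack inequalities for jump processes. \emph{Potential Anal.} {\bf 17}: 375--388.

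\bibitem{CS} Caffarelli, L. and Silvestre, L. (2009). Regularity theory for fully nonlinear integro-differential equations. \emph{Comm. Pure Appl. Math.} {\bf 62}: 597--638.

\bibitem{Fo} Foondun, M. (2009). Harmonic functions for a class of integro-differential operators. \emph{Potential Anal.} {\bf 31}: 21--44. arXiv:0812.2082.

\bibitem{IL} Ishii, H. and Lions, P.-L. (1990). Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} {\bf 83}: 26--78.

\bibitem{Ka} Kapouleas, N. (1997). Complete embedded minimal surfaces of finite total curvature. \emph{J. Differential Geom.} {\bf 47}: 95--169.

\bibitem{KS} Krylov, N.V. and Safonov, M.V. (1979). An estimate for the probability of a diffusion process hitting a set of positive measure. \emph{Dokl. Akad. Nauk SSSR} {\bf 245}: 18--20.

\bibitem{La} Landkof, N.S. (1972). \emph{Foundations of Modern Potential Theory}. Springer-Verlag.

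\bibitem{LR} Lindvall, T. and Rogers, L.C.G. (1986). Coupling of multidimensional diffusions by reflection. \emph{Ann. Probab.} {\bf 14}: 860--872.

\bibitem{Me} Meyer, P.A. (1975). Renaissance, recollements, m\'elanges, ralentissement de processus de Markov. \emph{Ann. Inst. Fourier} {\bf 25}: 465--497.

\bibitem{MP} Mikulevicius, R. and Pragarauskas, H. (1988). On H\"older continuity of solutions of certain integro-differential equations. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 13}: 231--238.

\bibitem{Mo} Mou, C. (2019). Existence of $C^\alpha$ solutions to integro-PDEs. \emph{Calc. Var. Partial Differential Equations} {\bf 58}. arXiv:1801.01028.

\bibitem{Ne} Neel, R.W. (2009). A martingale approach to minimal surfaces. \emph{J. Funct. Anal.} {\bf 256}: 2440--2472.

\bibitem{Sa} Safonov, M.V. (1987). Unimprovability of estimates of H\"older constants for solutions of linear elliptic equations with measurable coefficients. \emph{Mat. Sb.} {\bf 132}: 275--288.

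\bibitem{SS} Schwab, R.W. and Silvestre, L. (2016). Regularity for parabolic integro-differential equations with very irregular kernels. \emph{Anal. PDE} {\bf 9}: 727--772.

\bibitem{Si} Silvestre, L. (2006). H\"older estimates for solutions of integro-differential equations like the fractional Laplace. \emph{Indiana Univ. Math. J.} {\bf 55}: 1155--1174.

\bibitem{SSn} Silvestre, L. and Snelson, S. (2016). An integro-differential equation without continuous solutions. \emph{Math. Res. Lett.} {\bf 23}: 1157--1166.

\bibitem{SVZ} Silvestre, L., Vicol, V. and Zlato\v s, A. (2013). On the loss of continuity for super-critical drift-diffusion equations. \emph{Arch. Ration. Mech. Anal.} {\bf 207}: 845--877.

\bibitem{new} Harnack inequalities and H\"older regularities for non-local operators with diffusive components (2026). \emph{Preprint}, arXiv:2612.12972.

\end{thebibliography}
\end{document}
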